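\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\st{\mathrm{st}}

\begin{document}

\begin{abstract}
For the abstract van der Corput sequence given by an arbitrary primitive automaton, the order of magnitude of the discrepancy is determined, and the finite unions of intervals with bounded remainder are characterized.
Neither an order on the states nor a Pisot condition is needed.
For $\beta$-adic van der Corput sequences, the bounded remainder intervals are found for every real $\beta>1$.
\end{abstract}

\title[Abstract van der Corput sequences]{Discrepancy and bounded remainder intervals of abstract van der Corput sequences}
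\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
For a sequence $(x_n)_{n\ge0}$ in $[0,1)$ and a finite union $I\subseteq[0,1)$ of intervals $[y,z)$, of total length $\lambda(I)$, consider the \emph{discrepancy function}
\[
D(N,I)=\#\{0\le n<N:\,x_n\in I\}-N\lambda(I).
\]
Let $\Delta(X)$ be the supremum of $|D(N,I)|$ over all $N\le X$ and all intervals~$I$.
Schmidt \cite{Schmidt72} proved that $\Delta(X)\gg\log X$ for every sequence, and one speaks of \emph{low discrepancy} when $\Delta(X)\asymp\log X$.
A set $I$ with $\sup_N|D(N,I)|<\infty$ is a \emph{bounded remainder set}.
For Kronecker sequences, Kesten \cite{Kesten66} determined the intervals with this property and Oren \cite{Oren82} the finite unions of intervals.
For van der Corput sequences in integer bases, the intervals were determined by Hellekalek \cite{Hellekalek84}.

The $\beta$-adic van der Corput sequences of \cite{BG96,Ninomiya98a,Ninomiya98b} have low discrepancy when $\beta$ is a Pisot number with irreducible $\beta$-polynomial, and \cite{Ninomiya98b} gives the bound $\mathcal O((\log X)^2)$ for certain other bases.
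Mori \cite{Mori98,Mori07} obtained criteria for low discrepancy of sequences generated by piecewise linear maps, in terms of the spectrum of the Perron--Frobenius operator; see also \cite{Carbone12} for the related $LS$-sequences.
For Pisot numbers with irreducible $\beta$-polynomial, Steiner \cite{Steiner06} found the bounded remainder sets $[0,y)$.

The work closest to ours is \cite{Steiner09}, where Steiner attaches van der Corput sequences to the abstract numeration systems of \cite{LR01,LR02}.
His Theorem~1 establishes low discrepancy for totally ordered Pisot automata in which all states other than the sink are final and can read the smallest letter~$a_0$.
His Theorem~2 characterizes the bounded remainder sets $[0,y)$ if, in addition, $a_0$ increases each of these states except the largest.

We treat both problems assuming only that the incidence matrix is primitive.
The tools are prepared in Section~\ref{ans}.
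Theorem~\ref{t1} in Section~\ref{disc} gives the exact order of $\Delta(X)$, hence a necessary and sufficient condition for low discrepancy.
The order is governed by a subquotient of the incidence matrix, and it is at least $(\log X)^2$ unless it is $\log X$.
Theorem~\ref{t2} in Section~\ref{bounded} characterizes all finite unions of intervals with bounded remainder.
It is a theorem of Kesten--Oren type: outside an explicit finite set of eventually periodic words, the tails of the endpoints have to cancel each other.

In Section~\ref{ordered}, we specialize to totally ordered automata.
There, we also give an example of the kind sought at the end of \cite{Steiner09}, and show that the criterion of \cite[Theorem~2]{Steiner09} becomes false without its hypothesis on~$a_0$.
Finally, Theorem~\ref{t4} in Section~\ref{beta} lists the bounded remainder intervals of the $\beta$-adic sequence for every $\beta>1$, including the bases whose language is not regular.

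\section{Definitions and first results}\label{ans}

Let $A=\{0,\ldots,b-1\}$, and let $L$ be the language of a deterministic finite automaton $\mathcal A=(Q,A,\tau,q_0,F)$ with $F\ne\emptyset$.
We omit the sink, so that $\tau$ is a partial function.

\begin{definition}[Primitive automaton]
The automaton $\mathcal A$ is \emph{primitive} if the matrix $M=(\#\{a\in A:\,\tau(q,a)=r\})_{q,r\in Q}$ is primitive, with Perron--Frobenius eigenvalue $\beta>1$.
It is a \emph{Pisot automaton} if, moreover, the other eigenvalues have modulus less than~$1$.
\end{definition}

Up to the end of Section~\ref{ordered}, $\mathcal A$ is primitive.
Fix $g\ge1$ such that $M^k$ is positive for all $k\ge g$, and let $(\eta_q)_{q\in Q}$ be the right eigenvector for $\beta$ with $\eta_{q_0}=1$.
A word $p\in A^*$ is \emph{admissible} if $q(p)=\tau(q_0,p)$ is defined.
Then we set $\eta(p)=\eta_{q(p)}$, and otherwise $\eta(p)=0$.
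Let $L_\omega$ be the set of infinite words all of whose prefixes are admissible, and let $\sigma$ be the shift on~$A^\omega$.
The symbol $<$ denotes the lexicographic order, on $A^\omega$ or between finite words of the same length.

The \emph{values} of an admissible word $p=p_1\cdots p_k$ and of $u\in L_\omega$ are
\[
\langle p\rangle=\beta^{-k}\sum_{x<p}\eta(x)=\sum_{j=1}^k\beta^{-j}\sum_{a<p_j}\eta(p_1\cdots p_{j-1}a),\qquad
\langle u\rangle=\lim_{k\to\infty}\langle u_1\cdots u_k\rangle.
\]
These are the normalized values of \cite{Steiner09}: the computation in Lemma~3 of that paper applies because the number of words of length $k$ accepted from $q$ is asymptotic to $c\,\eta_q\beta^k$, with $c>0$.
The intervals $[\langle p\rangle,\langle p\rangle+\eta(p)\beta^{-k})$, with $p\in A^k$ admissible, form nested partitions of $[0,1)$.
Thus every $y\in[0,1]$ is the value of some $u\in L_\omega$.

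Call a transition \emph{minimal} if no smaller letter can be read from its starting state.
Two admissible words have the same value exactly when one extends the other by minimal transitions.
Let $L'$ consist of the words in $L$ which do not extend a shorter word of $L$ in this way.
This language is regular.
We can assume that none of its words ends with~$0$, since otherwise we add to $A$ a new smallest letter which labels no transition.

Set $V_\ell=A^\ell0^\omega$ and $V=\bigcup_{\ell\ge0} V_\ell$.
For $v,w\in V$, or for finite words of the same length, write $v\prec w$ if $v\neq w$ and $v_j<w_j$ at the \emph{last} position $j$ where they differ.

\begin{definition}[Abstract van der Corput sequence \cite{Steiner09}]
The sequence $(x_n)_{n\ge0}$ lists the values $\langle v\rangle$, $v\in L'$, according to the order $\prec$ on the words $v0^\omega$.
\end{definition}

Let $\chi:V\to\{0,1\}$ be the indicator function of $L'0^\omega$.
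For $p\in A^*$, $t\in A^\omega$, $v\in V$, put
\[
\chi_p(v)=\chi(pv),\qquad \chi_{<p}=\sum_{x<p}\chi_x,\qquad
e_t(v)=\begin{cases}1&\text{if }v<t,\\0&\text{else.}\end{cases}
\]
As $L'$ is regular, there are only finitely many functions~$\chi_p$.
Let $H$ be their complex span, and $H_0$ the subspace of finitely supported functions in~$H$.
For $f:V\to\mathbb C$, let $\|f\|$ be the supremum norm, and define
\[
Pf(v)=\sum_{a\in A}f(av),\qquad Sf(w)=\sum_{v\prec w}f(v).
\]
The operator $P$ plays the role of the Perron--Frobenius operator in \cite{Mori98}.
It preserves $H$ and~$H_0$.
For $x,p\in A^*$, $w\in V$ and $t\in A^\omega$, the definitions give
\begin{align}
Sf(xw)&=SP^{|x|}f(w)+\sum_{v\prec x}f(vw),\label{eS}\\
P^{|p|}(\chi e_{pt})&=\chi_{<p}+\chi_pe_t,\label{eP}\\
\chi_{<px}&=P^{|x|}\chi_{<p}+\sum_{x'<x}\chi_{px'}.\label{econc}
\end{align}
In particular, $Sf(0^kw)=SP^kf(w)$.
If $f$ is bounded, then \eqref{eS} shows that $Sf$ is bounded if and only if $SP^kf$ is bounded.

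\begin{lemma}\label{l1}
\textup{(a)} If $p$ is not admissible, then $\chi_p\in H_0$. If $q(p)=q(p')$, then $\chi_p-\chi_{p'}\in H_0$.

\textup{(b)} Every eigenvalue of $P$ on $H/H_0$ is an eigenvalue of~$M$.
On $H$, the eigenvalue $\beta$ is simple and all others have smaller modulus.
The projection $\Pi=\lim_k\beta^{-k}P^k$ on $H$ satisfies $\Pi\chi_p=\eta(p)\varphi$, where $\varphi=\Pi\chi\ne0$.

\textup{(c)} The number $N_\ell$ of words of length at most $\ell$ in $L'$ satisfies $N_\ell\asymp\beta^\ell$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
If $p$ is not admissible, then $\chi_p$ vanishes outside $\{0^\omega\}$.
Let $p$ be admissible, and let $x$ be a word of length at least $\#Q$ with $px\in L$.
If $x$ is read from $q(p)$ by minimal transitions only, then the last state of this path occurs earlier in it, so $px\notin L'$.
Otherwise, whether $px\in L'$ is decided by the path after its last non-minimal transition.
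Hence $\chi_p(v)$ depends only on $q(p)$ and $v$ when $v\notin V_{\#Q}$, which proves~(a).

By (a), mapping the unit row vector of index $q(p)$ to $\chi_p$ defines a surjection $\mathbb C^Q\to H/H_0$ which transforms $M$ into~$P$.
On $H_0$, the operator $P$ does not increase the $\ell^1$-norm.
Therefore $\beta$ has multiplicity at most one on $H$, all other eigenvalues have smaller modulus, and $\Pi$ exists and vanishes on~$H_0$.
The Perron--Frobenius theorem gives $\Pi(\chi_p-\eta(p)\chi)\in H_0$, and this function is zero because $\Pi^2=\Pi$.

Finally, distinct words in $L\cap A^\ell$ have distinct values, so $P^\ell\chi(0^\omega)=N_\ell\ge\#(L\cap A^\ell)\gg\beta^\ell$.
This yields $\varphi\ne0$ and~(c).
\end{proof}

\begin{lemma}\label{l2}
Let $u\in L_\omega$.
Then $\beta^{-k}P^k(\chi e_u)\to\langle u\rangle\varphi$ uniformly, and
\begin{equation}\label{eD}
\big|D(N,[0,\langle u\rangle))-S(\chi e_u-\langle u\rangle\chi)(w)\big|\le1\quad\text{for } w\in V,\ N=S\chi(w).
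\end{equation}
\end{lemma}

\begin{proof}
If $p$ is the prefix of length $m$ of $u$, then $\chi_{<p}\le P^m(\chi e_u)\le\chi_{<p}+\chi_p$.
After applying $\beta^{-k}P^{k-m}$, the two bounds converge to $\langle p\rangle\varphi$ and $(\langle p\rangle+\eta(p)\beta^{-m})\varphi$ as $k\to\infty$.
Letting $m\to\infty$ gives the first statement.

For $v\in L'$ with $\langle v\rangle\ne\langle u\rangle$, the inequalities $\langle v\rangle<\langle u\rangle$ and $v0^\omega<u$ are equivalent.
At most one word of $L'$ has the value $\langle u\rangle$, whence~\eqref{eD}.
\end{proof}

On $V_\ell$, the function $S\chi$ takes all the values $0,\ldots,N_\ell-1$ and none above~$N_\ell$.
So \eqref{eD} reduces our problems to the growth of sums~$Sf$.
We first consider functions $f$ computed by a finite automaton which reads from right to left.

\begin{definition}[State map]
A \emph{state map} is a surjection $\mu$ from $V$ to a finite set $R$ such that $\mu(av)$ depends only on $a$ and $\mu(v)$.
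We write $\mu(xv)=x\cdot\mu(v)$ for $x\in A^*$, and regard $R$ as a directed graph with edges $r\to a\cdot r$, $a\in A$.
\end{definition}

The functions which factor through $\mu$ form a $P$-invariant space $H(\mu)$, and we identify them with functions on~$R$.
Let $H^\st(\mu)$ be the sum of the generalized eigenspaces of $P$ on $H(\mu)$ for the eigenvalues of modulus less than~$1$.
Let $n\ge1$ be a common multiple of the orders of the eigenvalues which are roots of unity.
For $h\in H(\mu)$, consider the graph on $R$ with edges
\[
r\to x\cdot r\quad\text{of weight}\quad\sum_{v\prec x}h(v\cdot r)\qquad(r\in R,\ x\in A^n).
\]
Let $K(\mu)$ be the space of those $h$ for which $P^nh=h$ and every simple cycle has weight zero.
Then
\[
B(\mu)=H^\st(\mu)+K(\mu)
\]
can be computed by linear algebra.
For primitive substitutions, results like the next lemma are due to Adamczewski \cite{Adamczewski04}; see also \cite{BCE26}.
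We give a proof because $R$ need not be strongly connected.

\begin{lemma}\label{l3}
Let $h\in H(\mu)$.
If $h\in B(\mu)$, then $Sh$ is bounded.
Otherwise, $\max_{V_\ell}|Sh|\gg\ell$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Iterating \eqref{eS} gives $\|Sh\|\le b\sum_{k\ge0}\|P^kh\|$, which is finite for $h\in H^\st(\mu)$.
If $P^nh=h$, then \eqref{eS} shows that the values of $Sh$ on $V_{nj}$ are the weights of the paths of length $j$ starting in $\mu(0^\omega)$.
They are bounded if all cycles have weight zero.
Otherwise, we get linear growth by repeating a cycle, since every state can be reached.

Now let $h\notin B(\mu)$.
For some $\alpha$ with $|\alpha|\ge1$, the component of $h$ in the generalized $\alpha$-eigenspace is not in $K(\mu)$.
This component is obtained from $h$ by a polynomial in~$P$.
As $SP^kh(w)=Sh(0^kw)$, we can assume that it is $h$ itself.

If $|\alpha|>1$ or $Ph\ne\alpha h$, then $\|P^kh\|\gg k$.
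We have $P^kh(w)=Sh(0^kw')-Sh(0^kw)$, where $w'$ is the $\prec$-successor of~$w$.
Only finitely many $w$ need to be considered, so the assertion follows.
If $Ph=\alpha h$ with a root of unity $\alpha$, then $P^nh=h$, a case treated above.

There remains the case that $Ph=\alpha h$, where $|\alpha|=1$ and $\alpha$ is not a root of unity.
Choose $r$ with $h(r)\ne0$ such that every state in the support of $h$ which can be reached from $r$ lies in the strongly connected component $C$ of~$r$.
We claim that there are words $x\prec x'$ with
\[
x\cdot r=x'\cdot r\in C\quad\text{and}\quad\delta=\sum_{x\preceq v\prec x'}h(v\cdot r)\ne0.
\]
If not, we could delete from the ordered sum $\alpha^kh(r)=\sum_{v\in A^k}h(v\cdot r)$ the blocks between repeated states of $C$, until each state of $C$ occurs at most once.
Then $\alpha^k$ would take only finitely many values, which is impossible.

Choose $y$ with $yx\cdot r=r$, put $c=yx$, $c'=yx'$, and fix $w$ with $\mu(w)=r$.
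Consider the words $c_1\cdots c_jw$ with $c_i\in\{c,c'\}$.
By \eqref{eS}, changing $c_i$ from $c$ to $c'$ adds $\alpha^{(i-1)|c|+|y|}\delta$ to $Sh$, whatever the other factors are.
Among $j$ complex numbers of modulus $|\delta|$, some subfamily has a sum of modulus at least $j|\delta|/4$.
This proves the lemma.
\end{proof}

From now on, $\mu:V\to R$ is the state map $\mu(v)=(\chi_p(v))_{p\in A^*}$.
We have $H\subseteq H(\mu)$, and we put
\[
H^\st=H\cap H^\st(\mu),\qquad B=H\cap B(\mu)=\{h\in H:\,Sh\text{ is bounded}\}.
\]
Then $H_0+H^\st\subseteq B\subseteq\ker\Pi$, and $P$ is invertible on $H/B$.
By Lemma~\ref{l1}\,(b),
\begin{equation}\label{ePisot}
B=\ker\Pi\quad\text{if $\mathcal A$ is a Pisot automaton.}
\end{equation}

\section{Discrepancy function}\label{disc}

Define
\[
W=B+\operatorname{span}\{\chi_{<p'}-\chi_{<p}:\,p,p'\text{ admissible},\ |p|=|p'|,\ q(p)=q(p')\},\qquad W_0=W\cap\ker\Pi.
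\]
For such $p,p'$ and admissible $px$, \eqref{econc} and Lemma~\ref{l1}\,(a) give
\begin{equation}\label{eW}
\chi_{<p'x}-\chi_{<px}\equiv P^{|x|}(\chi_{<p'}-\chi_{<p})\pmod{H_0}.
\end{equation}
Thus $W$ is $P$-invariant, and $W_0=(1-\Pi)W=(P-\beta)W$.
The eigenvalues of $P$ on $W_0/B$ are eigenvalues $\alpha$ of $M$ with $1\le|\alpha|<\beta$.

\begin{remark}
The space $W$ is computable: it is the smallest $P$-invariant space containing $B$ and the above differences with $|p|\le2g+1$.
Indeed, $p$ can be transformed into $p'$ from left to right by replacing subpaths of length at most $g+1$ by paths with the same length and endpoints.
For one such replacement, \eqref{eW} removes the common suffix, and \eqref{econc} allows us to change the common prefix to one of length~$g$.
\end{remark}

For a $P$-invariant subspace $U\subseteq H$, set $\nu_U(w)=\max\{|Sh(w)|:\,h\in U,\ \|h\|\le1\}$.

\begin{lemma}\label{l4}
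Let $f$ be bounded, $\delta_0=\|f\|$, and let $\delta_k$ be the distance from $P^kf$ to $U$ for $k\ge1$.
Then
\[
|Sf(w)|\ll\sum_{k=1}^\ell(\delta_{k-1}+\delta_k)\big(1+\nu_U(\sigma^kw)\big)\quad\text{for all }w\in V_\ell.
\]
\end{lemma}

\begin{proof}
Let $f_0=f$, and choose $f_k\in P^kf+U$ with $\|f_k\|=\delta_k$.
Then $Pf_{k-1}-f_k$ lies in $U$ and has norm at most $b\delta_{k-1}+\delta_k$.
By \eqref{eS},
\[
Sf_{k-1}(\sigma^{k-1}w)=Sf_k(\sigma^kw)+S(Pf_{k-1}-f_k)(\sigma^kw)+\mathcal O(\delta_{k-1}).
\]
Sum over $k$ and use $Sf_\ell(0^\omega)=0$.
\end{proof}

The following proposition estimates the discrepancy for each individual~$N$.

\begin{proposition}\label{p1}
For $\ell\ge1$, $w\in V_\ell$ and $N=S\chi(w)$, we have
\[
\ell+\sup_I|D(N,I)|\asymp\ell+\sum_{k=0}^\ell\nu_{W_0}(\sigma^kw),
\]
where $I$ runs through the intervals and the constants depend only on~$\mathcal A$.
\end{proposition}

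\begin{proof}
We begin with the upper bound.
Let $p$ be admissible, of length $k\ge g$.
Some $p'\in A^k$ with $q(p')=q(p)$ starts with $k-g$ minimal transitions, so at most $b^g$ admissible words are smaller than~$p'$.
Therefore, $\chi_{<p}$ has bounded distance from~$W$.
For $u\in L_\omega$ with prefix $p$ and $f=\chi e_u-\langle u\rangle\varphi$, we get from \eqref{eP} that
\[
P^kf=(1-\Pi)\chi_{<p}+\chi_pe_{\sigma^ku}-\beta^k(\langle u\rangle-\langle p\rangle)\varphi.
\]
This function has bounded distance from $W_0$, uniformly in $u$ and~$k$.
By Lemma~\ref{l4}, $Sf(w)$ satisfies the required upper bound.
For $u=\max L_\omega$, we have $f=\chi-\varphi$.
The bound thus holds for $\chi e_u-\langle u\rangle\chi=(\chi e_u-\langle u\rangle\varphi)-\langle u\rangle(\chi-\varphi)$, for every $u$, and we conclude by~\eqref{eD}.

For the lower bound, call a non-empty word $z$ a \emph{loop} if $q(z)=q_0$.
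Let $u=z_0z_1\cdots$ be a product of loops of bounded length, and $k_i=|z_0\cdots z_i|$.
We have
\[
P^{|z_i|}\big(\chi_{z_0\cdots z_{i-1}}e_{z_iz_{i+1}\cdots}\big)=\chi_{z_0\cdots z_i}e_{z_{i+1}z_{i+2}\cdots}+\chi_{<z_i}+h_i,
\]
with $h_i\in H_0$ of bounded norm.
Repeated use of \eqref{eS} gives
\begin{equation}\label{eloops}
S(\chi e_u)(w)=\sum_{i=0}^\ell S\chi_{<z_i}(\sigma^{k_i}w)+\mathcal O(\ell).
\end{equation}

Take $|x|=g$ and $q(px)=q_0$ in~\eqref{eW}.
Since $P$ is invertible on $W/B$, we see that this space is spanned by finitely many functions $h=\chi_{<c'}-\chi_{<c}$ with loops $c<c'$.
Fix one of them, and let $n=|c|=|c'|$.
For $g\le j\le g+n$, choose a loop $p_j$ of length~$j$.
Given $Z\subseteq\{1,\ldots,\ell\}$, set $c_i=c'$ for $i\in Z$ and $c_i=c$ for all other $i\ge1$.
The intervals
\[
I_j=\big[\langle p_jc^\omega\rangle,\langle p_jc_1c_2\cdots\rangle\big)
\]
satisfy $\lambda(I_j)=\beta\lambda(I_{j+1})$.
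Hence \eqref{eD}, \eqref{eloops} and \eqref{eS} yield, for $g\le j<g+n$,
\begin{align*}
D(N,I_j)-\beta D(N,I_{j+1})&=\sum_{i\in Z}\big(Sh(\sigma^{j+ni}w)-\beta\,Sh(\sigma^{j+1+ni}w)\big)+\mathcal O(\ell)\\
&=\sum_{i\in Z}S(P-\beta)h\,(\sigma^{j+1+ni}w)+\mathcal O(\ell).
\end{align*}
Let $Z$ select first the positive and then the negative terms, and sum over~$j$.
This gives
\[
\sum_{k>g+n}\big|S(P-\beta)h\,(\sigma^kw)\big|\ll\ell+\sup_I|D(N,I)|.
\]
The functions $(P-\beta)h$ span $W_0/B$, and $\nu_B$ is bounded.
So the same bound holds for $\sum_{k\ge k_0}\nu_{W_0}(\sigma^kw)$, with a constant~$k_0$.
The first $k_0$ terms are covered by the inequality $\nu_{W_0}(av)\ll1+\nu_{W_0}(v)$, which follows from~\eqref{eS}.
\end{proof}

\begin{theorem}\label{t1}
The abstract van der Corput sequence of a primitive automaton has low discrepancy if and only if $W_0=B$.
If $W_0\ne B$, let $\rho\in[1,\beta)$ be the spectral radius of $P$ on $W_0/B$, and $s$ the largest size of a Jordan block on this space with eigenvalue of modulus~$\rho$.
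Then, as $X\to\infty$,
\[
\Delta(X)\asymp\begin{cases}(\log X)^{s+1}&\text{if }\rho=1,\\ X^{\log\rho/\log\beta}\,(\log X)^{s-1}&\text{if }\rho>1.\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l1}\,(c), we have to maximize the expression in Proposition~\ref{p1} over $w\in V_\ell$, where $\ell=\log X/\log\beta+\mathcal O(1)$.
If $W_0=B$, it is $\mathcal O(\ell)$.

Let $W_0\ne B$.
For $h\in W_0$ with $\|h\|\le1$, the distance from $P^kh$ to $B$ is $\mathcal O(\rho^kk^{s-1})$.
Lemma~\ref{l4} with $U=B$ shows that $\nu_{W_0}$ is $\mathcal O(\ell^s)$ on $V_\ell$ if $\rho=1$, and $\mathcal O(\rho^\ell\ell^{s-1})$ if $\rho>1$.
As $\sigma^kV_\ell=V_{\ell-k}$, the upper bounds follow.

Choose an eigenvalue $\alpha$ of modulus $\rho$ and a generalized $\alpha$-eigenvector $h\in W_0$ such that $h'=(P-\alpha)^{s-1}h\notin B$.
For every $w\in V$,
\[
\pi_w(j)=\alpha^{-j}Sh(0^jw)=\sum_{i\ge0}\binom ji\alpha^{-i}S(P-\alpha)^ih\,(w)
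\]
is a polynomial in $j$ of degree less than $\dim H$.
Its $(s-1)$-th forward difference at $0$ equals $\alpha^{1-s}Sh'(w)$.
If $\rho>1$, fix $w$ with $Sh'(w)\ne0$.
Then $\nu_{W_0}(0^jw)\gg\rho^jj^{s-1}$, as required.
If $\rho=1$, Lemma~\ref{l3} provides $w\in V_\ell$ with $|Sh'(w)|\gg\ell$.
All norms on polynomials of bounded degree are equivalent.
Applying this to $\xi\mapsto\pi_w(\ell\xi)$, we obtain for large $\ell$
\[
\sum_{j=0}^\ell|Sh(0^jw)|\gg\ell\max_{[0,\ell]}|\pi_w|\gg\ell^s\max_{[0,\ell]}\big|\pi_w^{(s-1)}\big|\ge\ell^s|Sh'(w)|\gg\ell^{s+1}.
\]
Proposition~\ref{p1} for $0^\ell w\in V_{2\ell}$ completes the proof.
\end{proof}

By \eqref{ePisot}, every Pisot automaton gives a low discrepancy sequence, which contains \cite[Theorem~1]{Steiner09}.
The converse holds for the automata of Theorem~\ref{t3} below, but not in general, see Example~\ref{ex3}.

\section{Bounded remainder sets}\label{bounded}

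We first single out finitely many tails.
A \emph{backward path} with label $t=t_1t_2\cdots$ is a sequence $r_0,r_1,\ldots$ in one strongly connected component $C$ of $R$ such that $r_{k-1}=t_k\cdot r_k$ for all $k\ge1$.
It is \emph{extremal} if $t_k$ is for every $k$ the smallest letter $a$ with $a\cdot r_k\in C$, or for every $k$ the largest such letter.
The labels of the backward paths with $r_0=r$ form a compact set $\Omega_r\subseteq A^\omega$.

\begin{definition}[Exceptional tails]
The set $E$ consists of the labels of the extremal backward paths and of the words $\min\Omega_r$, $\max\Omega_r$, for all $r\in R$ with $\Omega_r\ne\emptyset$.
\end{definition}

Along an extremal path, $r_{k-1}$ is the image of $r_k$ under one of two fixed maps $C\to C$.
All $r_k$ then lie on a cycle of this map, so they are determined by $r_0$ and the map.
Hence $\#E\le4\,\#R$.
If a backward path has the label $t=\min\Omega_{r_0}$, then $\sigma t=\min\Omega_{r_1}$, and likewise for maxima.
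Therefore $\sigma E\subseteq E$.
In particular, the words in $E$ are eventually periodic, and they can be read off from the graph.
Since $e_t(av)$ is determined by $a$ and $e_{\sigma t}(v)$, the map
\[
\mu_E(v)=\big(\mu(v),(e_t(v))_{t\in E}\big)
\]
is a state map onto its image.

Let $I$ be a disjoint union of intervals $[\langle u^{(2i-1)}\rangle,\langle u^{(2i)}\rangle)$, $1\le i\le n$, with any choice of expansions $u^{(i)}\in L_\omega$ of the endpoints.
Put
\[
f_I=\sum_{i=1}^{2n}(-1)^i\chi e_{u^{(i)}}-\lambda(I)\chi,\qquad
J_{m,t}=\sum_{i:\,\sigma^mu^{(i)}=t}(-1)^i\chi_{u^{(i)}_1\cdots u^{(i)}_m}\quad(m\ge0,\ t\in A^\omega).
\]
By \eqref{eD}, $I$ is a bounded remainder set if and only if $Sf_I$ is bounded.
By \eqref{eP},
\begin{equation}\label{eJ}
P^mf_I\in\sum_tJ_{m,t}\,e_t+H.
\end{equation}

The main result of this section follows.
The finite set $E$ and the finite-dimensional space $B(\mu_E)$ in it depend only on the automaton.

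\begin{theorem}\label{t2}
Let $\mathcal A$ be a primitive automaton.
A finite union of intervals $I$ is a bounded remainder set for its abstract van der Corput sequence if and only if there is some $m\ge0$ such that
\begin{enumerate}
\item[(i)] $J_{m,t}=0$ for every $t\notin E$, and
\item[(ii)] $P^mf_I\in B(\mu_E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=f_I$.
If (i) holds, then $P^mf\in H(\mu_E)$ by \eqref{eJ}, and Lemma~\ref{l3} shows that $Sf$ is bounded if and only if (ii) holds.
It remains to prove that the boundedness of $Sf$ implies (i) for large~$m$.

Let $u$ be one of the $u^{(i)}$ which has no shift in~$E$.
Choose $m_0$ such that every $u^{(i)}$ which agrees with $u$ from some position on does so after position~$m_0$.
For $m>m_0$, the functions $J_m=J_{m,\sigma^mu}$ satisfy $J_m(v)=J_{m-1}(u_mv)$.
We suppose that $J_m\ne0$ for all $m\ge m_0$, and show that $Sf$ is unbounded.

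By K\"onig's lemma, there are states $r_m\in R$, $m\ge m_0$, and a number $\kappa\ne0$ with $r_m=u_{m+1}\cdot r_{m+1}$ and $J_m(r_m)=\kappa$.
Increasing $m_0$, we can assume that all $r_m$ lie in one strongly connected component~$C$.
As no shift of $u$ is in $E$, we have the following two properties.
\begin{enumerate}
\item[(A)] For infinitely many $m$, some letter $a<u_m$ satisfies $a\cdot r_m\in C$. The same holds with $a>u_m$.
\item[(B)] For every $m\ge m_0$, the set $\Omega_{r_m}$ contains a word smaller than $\sigma^mu$ and a word larger than $\sigma^mu$.
\end{enumerate}
Number the cyclic classes of $C$, modulo its period, so that $r_m$ lies in class~$m$.
If $r$ and $r'$ lie in the classes $k$ and $k'$, and $k'-k$ is large enough, then $z\cdot r'=r$ for some $z\in A^{k'-k}$.

We prove by induction on $j$ that there are $k\ge0$, words $x,x'\in A^k$ and a state $r\in C$ in class $k$ such that
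\begin{equation}\label{eind}
Sf(xw)-Sf(x'w)\ge j|\kappa|/2\quad\text{for all $w\in V$ with }\mu(w)=r.
\end{equation}
For $j=0$, take $x=x'$.
Assume \eqref{eind} for some~$j$.
By (A), we find large positions $m^-,m^+>\max(k,m_0)$ and letters $a^-<u_{m^-}$, $a^+>u_{m^+}$ with $a^\pm\cdot r_{m^\pm}\in C$.
Let $m^*=\max(m^-,m^+)$.
Take $m>m^*$ so large that every $u^{(i)}$ which does not eventually agree with $u$ differs from it at a position in $(m^*,m]$.
The state $a^\pm\cdot r_{m^\pm}$ lies in class $m^\pm-1$.
Hence there are words $z^\pm\in A^{m-k}$ ending with $a^\pm u_{m^\pm+1}\cdots u_m$ such that $z^\pm\cdot r_m=r$.

Consider the words $v\in A^m$ with $xz^-\preceq v\prec xz^+$.
All of them agree with $u$ on $(m^*,m]$, and they include every word of length $m$ which agrees with $u$ on $(m_0,m]$.
Thus they include a prefix of $u^{(i)}$ if and only if $\sigma^mu^{(i)}=\sigma^mu$.
If $v$ is not a prefix of $u^{(i)}$, then $e_{u^{(i)}}(vw)$ does not depend on~$w$.
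By \eqref{eS}, there is therefore a real constant $\gamma$ such that
\[
Sf(xz^+w)-Sf(xz^-w)=\sum_{xz^-\preceq v\prec xz^+}f(vw)=\gamma+\kappa\,e_{\sigma^mu}(w)\quad\text{whenever }\mu(w)=r_m.
\]
Choose $\epsilon\in\{0,1\}$ with $|\gamma+\kappa\epsilon|\ge|\kappa|/2$.
By (B), there are a word $y$ and a state $r'\in C$ such that $y\cdot r'=r_m$ and $e_{\sigma^mu}(yw)=\epsilon$ for all $w\in V$.
Naming the words $z^+,z^-$ as $z,z'$ in the appropriate order, we get
\[
Sf(xzyw)-Sf(xz'yw)\ge|\kappa|/2\quad\text{whenever }\mu(w)=r'.
\]
For these $w$, we have $\mu(z'yw)=r$, and \eqref{eind} gives $Sf(xz'yw)-Sf(x'z'yw)\ge j|\kappa|/2$.
The sum of the two inequalities is \eqref{eind} for $j+1$, with the words $xzy$, $x'z'y$ and the state $r'$, which lies in class $m+|y|$.

Since $\mu$ is surjective, \eqref{eind} shows that $Sf$ is unbounded.
\end{proof}

An error is also accumulated by concatenating blocks in the proof of \cite[Theorem~2]{Steiner09}.
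There, the endpoint is first shown to be eventually periodic by means of the eigenvalues of a substitution dynamical system.
The above argument does not need this step.

For single intervals, the theorem takes the following form.

\begin{corollary}\label{c1}
Let $I=[\langle u\rangle,\langle u'\rangle)$ be a non-empty bounded remainder set, with $u,u'\in L_\omega$.
Then $u=pt$ and $u'=p't'$ with $|p|=|p'|$, where
\[
t=t'\text{ and }\chi_p=\chi_{p'},\qquad\text{or}\qquad t,t'\in E.
\]
If $\mathcal A$ is a Pisot automaton, then there is a computable set $\mathcal E\subseteq(Q\times E)^2$ such that a non-empty interval $[\langle u\rangle,\langle u'\rangle)$ has bounded remainder if and only if $u=pt$ and $u'=p't'$ with $|p|=|p'|$, where
\[
t=t'\text{ and }\chi_p=\chi_{p'},\qquad\text{or}\qquad\big(q(p),t,q(p'),t'\big)\in\mathcal E.
\]
\end{corollary}

\begin{proof}
The first statement follows from (i), because $\chi_p$ and $\chi_{p'}$ are non-zero by Lemma~\ref{l1}\,(b).
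For the second one, put
\[
\theta(p,t)=\beta^{|p|}(\langle pt\rangle-\langle p\rangle)=\sum_{j\ge1}\beta^{-j}\sum_{a<t_j}\eta(pt_1\cdots t_{j-1}a).
\]
This number is determined by $t$ and $q(p)$.
By Lemma~\ref{l1}\,(b), it is also determined by $t$ and~$\chi_p$.
We have $P^{|p|}f_I=\chi_{p'}e_{t'}-\chi_pe_t+h$, where $h\in H$ and $\Pi h=(\theta(p,t)-\theta(p',t'))\varphi$.
By \eqref{ePisot}, $I$ has bounded remainder if and only if
\[
\chi_{p'}e_{t'}-\chi_pe_t+\big(\theta(p,t)-\theta(p',t')\big)\chi
\]
has bounded sums.
This function vanishes if $t=t'$ and $\chi_p=\chi_{p'}$.
Up to a finitely supported function, it depends only on $(q(p),t,q(p'),t')$.
For $t,t'\in E$, it lies in $H(\mu_E)$, and Lemma~\ref{l3} decides whether the quadruple belongs to~$\mathcal E$.
\end{proof}

If $\mathcal A$ is minimal, $F=Q$ and every state can read $0$, then $\chi_p=\chi_{p'}$ simply means $q(p)=q(p')$.

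\section{Totally ordered automata}\label{ordered}

In this section, $Q=F=\{1,\ldots,d\}$, $q_0=d$, every state can read $0$, and $\mathcal A$ is minimal.
As in \cite{Steiner09}, we assume that $\mathcal A$ is \emph{totally ordered}: if $q\le r$ and $\tau(q,a)$ is defined, then so is $\tau(r,a)$, and $\tau(q,a)\le\tau(r,a)$.

Let $\psi_q$ be the indicator function of the words in $V$ which can be read from $q$, and $\psi_0=0$.
Then $\chi_p=\psi_{q(p)}$ for admissible $p$, and $\chi_p=0$ otherwise.
The functions $\psi_0\le\psi_1\le\cdots\le\psi_d=\chi$ are distinct.
Thus $\psi_1,\ldots,\psi_d$ is a basis of $H$, in which $P$ is given by~$M$.
The sets $Y_r=\{v\in V:\,\psi_r(v)>\psi_{r-1}(v)\}$ partition $L0^\omega$, and $H$ consists of the functions which are constant on each $Y_r$ and vanish elsewhere.

The next lemma does not require a regular language, and will be used again in Section~\ref{beta}.

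\begin{lemma}\label{l5}
Let $L\subseteq A^*$ be closed under taking factors, with $L0^\omega$ infinite, and assume that each $x\in L$ satisfies $x0^kL\subseteq L$ for all large~$k$.
Let $\chi$ be the indicator function of $L0^\omega$, and $f$ a linear combination of functions $\chi_p$ and $\chi_pe_t$.
If $Sf$ is bounded, then $\|P^kf\|\to0$.
\end{lemma}

\begin{proof}
We can assume that $f$ is real.
For each $v\in A^*$ and all large $k$, we have $f(v0^kw)=f(v0^\omega)$ for every $w\in L0^\omega$.
So, for each $x\in A^*$ and all large $k$, \eqref{eS} gives
\[
Sf(x0^kw)=Sf(x0^\omega)+SP^{|x|+k}f(w)\quad\text{for every }w\in L0^\omega.
\]
Choosing $Sf(x0^\omega)$ close to $\sup Sf$, and then close to $\inf Sf$, we see that $SP^kf\to0$ uniformly on $L0^\omega$.
The function $P^kf$ vanishes outside $L0^\omega$.
Hence each of its non-zero values is a difference of two values of $SP^kf$ on $L0^\omega$.
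\end{proof}

\begin{theorem}\label{t3}
Let $\mathcal A$ be as above, with $\tau(q,0)>q$ for $1\le q<d$.

\textup{(a)} The Jordan blocks of $P$ on $W_0/B$ are those of $M$ for the eigenvalues $\alpha$ with $1\le|\alpha|<\beta$.
In particular, the sequence has low discrepancy if and only if $\mathcal A$ is a Pisot automaton.

\textup{(b)} A finite union of intervals $I$ has bounded remainder if and only if $P^mf_I\in H^\st$ for some~$m$.
For a Pisot automaton, this holds if and only if $\sum_tJ_{m,t}\,e_t$ is constant on each of $Y_1,\ldots,Y_d$ for some~$m$.
\end{theorem}

\begin{proof}
The word $0^d$ leads from every state to $d$, so Lemma~\ref{l5} applies and gives $B=H^\st$.
For $q\in Q$, choose two words of the same length leading to~$q$.
Let $p$ be the smaller one and $p'$ the next admissible word of that length.
Then $P^d\psi_q=\chi_{<p'0^d}-\chi_{<p0^d}\in W$.
As $P$ is invertible on $H/B$, we get $W=H$, and (a) follows from Theorem~\ref{t1}.

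If $Sf_I$ is bounded, then $\|P^mf_I\|<1/2$ for large~$m$.
By \eqref{eJ}, the integer-valued function $\sum_tJ_{m,t}\,e_t$ is then constant on each~$Y_r$.
So $P^mf_I$ lies in $H$, hence in $B=H^\st$.
Conversely, $P^mf_I\in H^\st$ implies that $Sf_I$ is bounded.
Finally, if $P^mf_I\in H$, then $\Pi P^mf_I=0$ by Lemma~\ref{l2}, and $\ker\Pi=H^\st$ for a Pisot automaton.
\end{proof}

For a Pisot automaton and $I=[0,\langle u\rangle)$, the condition says that $u=pt$, where $e_t$ is constant on each of $Y_1,\ldots,Y_{q(p)}$.
This is a purely combinatorial form of \cite[Theorem~2]{Steiner09}.

The sufficient condition of \cite[Proposition~1]{Steiner09} implies that $u=pt$ with $\theta(p,t)\in\{0,\eta_1,\ldots,\eta_d\}$.
Steiner expected that this condition is not necessary, but had no example with a Pisot automaton.
The following one even satisfies the hypotheses of his Theorem~2.

\begin{example}\label{ex1}
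Let
\[
\begin{array}{r|cccc}\tau&0&1&2&3\\\hline1&3&-&1&-\\2&3&-&2&1\\3&3&2&3&1\end{array},\qquad
M=\begin{pmatrix}1&0&1\\1&1&1\\1&1&2\end{pmatrix}.
\]
The characteristic polynomial $X^3-4X^2+3X-1$ has the root $\beta\approx3.148$ and two non-real roots of modulus $\beta^{-1/2}$.
Let $u=2^\omega$ and $f=\psi_3e_u-(\psi_3-\psi_2+\psi_1)$.
The table gives $f(2v)=f(v)$, and $f(av)=0$ for $a\ne2$, so $f=0$.
By Theorem~\ref{t3}, $[0,\langle u\rangle)$ is a bounded remainder set.
However, every factorization $u=pt$ has $\theta(p,t)=\langle u\rangle=1-\eta_2+\eta_1\approx0.783$, whereas $(\eta_1,\eta_2,\eta_3)\approx(0.466,0.682,1)$.
\end{example}

The next two examples show that both parts of Theorem~\ref{t3} fail without the hypothesis $\tau(q,0)>q$.
Thus the spaces $K(\mu)$ and $K(\mu_E)$ cannot be left out of Theorems~\ref{t1} and~\ref{t2}.

\begin{example}\label{ex2}
Let
\[
\begin{array}{r|cccccc}\tau&0&1&2&3&4&5\\\hline1&1&-&2&-&1&-\\2&2&1&2&1&2&1\end{array},\qquad
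M=\begin{pmatrix}2&1\\3&3\end{pmatrix}.
\]
The eigenvalues are $(5\pm\sqrt{13})/2$, so this is a Pisot automaton.
For $u=4^\omega$, we have $\langle u\rangle=(2+2\eta_1)/(\beta-1)=2\eta_1$.
Put $f=\psi_2e_u-2\psi_1$.
For $a=0,\ldots,5$, the functions $v\mapsto f(av)$ are
\[
\psi_2-2\psi_1,\quad\psi_1,\quad-\psi_2,\quad\psi_1,\quad f,\quad0.
\]
Hence $Pf=f$.
Moreover, $f(v)=-1$ whenever $\psi_1(v)=1$.
Induction with \eqref{eS} now gives $Sf=\psi_1-1$ on $L0^\omega$, so $Sf$ is bounded.
Since $2\psi_1-\langle u\rangle\psi_2\in\ker\Pi=B$, the interval $[0,\langle u\rangle)$ has bounded remainder.
But $Y_2$ contains $10^\omega<u$ and $50^\omega>u$.
The criterion of \cite[Theorem~2]{Steiner09}, which requires $e_u$ to be constant on $Y_2$, is not satisfied.
\end{example}

\begin{example}\label{ex3}
Delete the letter $5$ in Example~\ref{ex2}.
The automaton is still minimal, and $M$ has the eigenvalues $4$ and~$1$.
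Now $f=\psi_2-2\psi_1$ spans $\ker\Pi$, and again $Sf=\psi_1-1$ on $L0^\omega$.
Thus $W_0=B$, and the sequence has low discrepancy although the automaton is not Pisot.
\end{example}

\section{$\beta$-adic van der Corput sequences}\label{beta}

Now let $\beta>1$ be any real number, $A=\{0,\ldots,\lceil\beta\rceil-1\}$, and $\langle v\rangle=\sum_jv_j\beta^{-j}$.
Let $L$ be the set of finite words all of whose suffixes have value less than~$1$.
The \emph{$\beta$-adic van der Corput sequence} lists the values of the words in $L0^\omega$ in the order~$\prec$.
Put
\[
T(y)=\beta y-\lfloor\beta y\rfloor\quad(0\le y\le1),\qquad O=\{0\}\cup\{T^j(1):\,j\ge0\}.
\]
If $O$ is finite, then $\beta$ is called a \emph{Parry number}.
In this case, $L$ is recognized by the automaton with states $O\setminus\{0\}$, initial state $1$, and $\tau(y,a)=\min(1,\beta y-a)$ for $a<\beta y$.
It satisfies the hypotheses of Theorem~\ref{t3}, and the characteristic polynomial of its matrix is the \emph{$\beta$-polynomial}.
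Let $\Psi$ be the product of the factors $X-\alpha$ of the $\beta$-polynomial with $|\alpha|\ge1$, taken with multiplicity.

For $0\le y\le1$ and $m\ge0$, define
\[
G_{y,m}(X)=\sum_{j=1}^m\lfloor\beta T^{j-1}(y)\rfloor X^{m-j}.
\]
Set $R_y=X^j-G_{1,j}$ if $y=T^j(1)\ne0$, with $j$ minimal, and $R_y=0$ for all other~$y$.

\begin{theorem}\label{t4}
Let $\beta>1$ and $0\le y<z\le1$, with $z-y<1$.
Then $[y,z)$ is a bounded remainder set for the $\beta$-adic van der Corput sequence if and only if $\beta$ is a Parry number and there is some $m\ge0$ such that
\begin{enumerate}
\item[(i)] $T^m(y)=T^m(z)$, or both $T^m(y)$ and $T^m(z)$ lie in $O$, and
\item[(ii)] $\Psi$ divides $G_{z,m}-G_{y,m}+R_{T^m(z)}-R_{T^m(y)}-(z-y)X^m$.
\end{enumerate}
If $\beta$ is a Pisot number with irreducible $\beta$-polynomial, then \textup{(i)} implies \textup{(ii)}.
\end{theorem}

\begin{proof}
Let $\mathbf 1_y$ be the indicator function of $\{v\in L0^\omega:\,\langle v\rangle<y\}$, so that $\mathbf 1_1=\chi$.
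For $y<1$, we have $\mathbf 1_y=\chi e_u$ with the greedy expansion $u$ of~$y$.
Counting the digits $a$ with $a+\langle v\rangle<\beta y$ gives $P\mathbf 1_y=\lfloor\beta y\rfloor\chi+\mathbf 1_{T(y)}$, hence
\begin{equation}\label{ebeta}
P^m\mathbf 1_y=G_{y,m}(P)\chi+\mathbf 1_{T^m(y)}.
\end{equation}
Since the values of $L0^\omega$ are dense in $[0,1)$, we can regard these functions as right-continuous step functions on $[0,1)$.
By induction, $P^m\chi$ is integer-valued and can jump only at $T(1),\ldots,T^m(1)$.

Let $f=\mathbf 1_z-\mathbf 1_y-(z-y)\chi$, and suppose that $Sf$ is bounded.
The language $L$ satisfies the hypotheses of Lemma~\ref{l5}, so the jumps of $P^mf$ tend to zero uniformly.
Outside $O$, they are the jumps of $\mathbf 1_{T^m(z)}-\mathbf 1_{T^m(y)}$.
Thus (i) holds for large~$m$.
If $\beta$ is not a Parry number, then the points $T^m(1)$, $m\ge1$, are distinct and lie in $(0,1)$.
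By \eqref{ebeta}, $P^m\chi$ then has the jump $-1$ at $T^m(1)$, so the jump of $P^mf$ at this point lies in $z-y+\mathbb Z$.
This contradicts $0<z-y<1$.

Now let $\beta$ be a Parry number.
By \eqref{ebeta}, we have $\mathbf 1_o=R_o(P)\chi$ for $o\in O$.
Hence $\chi$ is a cyclic vector for $P$ on $H$, with the $\beta$-polynomial as its minimal polynomial.
If (i) holds, then $P^mf=C(P)\chi$, where $C$ is the polynomial in~(ii).
This function lies in $B=H^\st$ if and only if $\Psi$ divides~$C$.

Finally, $G_{y,m}(\beta)=\beta^my-T^m(y)$, and $R_o(\beta)=o$ for $o\in O$.
So (i) implies $C(\beta)=0$, which is (ii) when $\Psi=X-\beta$.
\end{proof}

For integer $\beta$, this is the theorem of Hellekalek that the length must be a $\beta$-adic rational.
For $y=0$ and a Pisot number with irreducible $\beta$-polynomial, it is the characterization in \cite{Steiner06}.

As $\chi$ is a cyclic vector, the sizes of the Jordan blocks of $M$ are the multiplicities of the roots of the $\beta$-polynomial.
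Theorems~\ref{t1} and~\ref{t3} therefore give the following.

\begin{corollary}
Let $\beta$ be a Parry number, $\rho$ the largest modulus of the roots other than $\beta$ of the $\beta$-polynomial ($\rho=0$ if there are none), and $s$ the largest multiplicity of a root of modulus~$\rho$.
Then $\Delta(X)$ has the order $\log X$, $(\log X)^{s+1}$ or $X^{\log\rho/\log\beta}(\log X)^{s-1}$, according as $\rho<1$, $\rho=1$ or $\rho>1$.
\end{corollary}

For instance, the smallest Pisot number has the $\beta$-polynomial $(X^3-X-1)(X^2-X+1)$, and its sequence satisfies $\Delta(X)\asymp(\log X)^2$.
We have not determined the order of $\Delta(X)$ when $\beta$ is not a Parry number.

\end{document}
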